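\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\mob}{\bm{\mu}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Almost countable spectrum without nilsystems]{The Logarithmic Sarnak Conjecture for Almost Countable Spectrum: a Proof without Nilsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Tan and Xu proved the logarithmic Sarnak conjecture for systems of zero entropy and almost countable spectrum. We give a direct proof of their theorem. It avoids the structure theorems of Frantzikinakis--Host and Host--Kra, as well as the Gowers uniformity of the primes. Apart from textbook material, the only result quoted is the short interval estimate of Matom\"aki, Radziwi\l\l\ and Tao.
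\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

By a \emph{topological dynamical system} (TDS) we mean a homeomorphism $R$ of a compact metric space $Y$. Let $\mob$ be the M\"obius function, with $\mob(n)=0$ for $n\le 0$. Sarnak \cite{Sar} conjectured that $\mob$ does not correlate with any sequence produced by a TDS of zero entropy. The following weaker form is due to Tao \cite{T2}.

\medskip
\noindent{\bf Logarithmic Sarnak conjecture:} {\em If $(Y,R)$ has zero topological entropy, then for all $f\in C(Y)$ and $y\in Y$,
\begin{equation}\label{log-Sarnak}
\lim_{N\to\infty}\frac1{\log N}\sum_{n=1}^N\frac{f(R^ny)\mob(n)}{n}=0.
\end{equation}}

Frantzikinakis and Host \cite{FH} proved \eqref{log-Sarnak} for zero entropy systems with countably many ergodic measures. Huang, Tan and Xu \cite{HTX} found that it is enough to count eigenvalues. They say that an invariant measure has \emph{almost countable spectrum} if a single countable set contains the eigenvalues of almost all of its ergodic components. A TDS has almost countable spectrum if each of its invariant probability measures does.

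\begin{thm}[{\cite[Theorem 1.1]{HTX}}]\label{thm-A}
Let $(Y,R)$ be a TDS of zero entropy whose spectrum is almost countable. Then \eqref{log-Sarnak} holds for all $f\in C(Y)$ and $y\in Y$.
\end{thm}

As shown in \cite{HTX}, this covers continuous Anzai skew products, time-one maps of suspension flows over irrational rotations, and systems of finite maximal pattern entropy.

Aaronson, Danilenko, Ku\l aga-Przymus and Lema\'nczyk \cite[Section 8]{ADKL} have since refined the theorem and shortened its proof. Both papers build on the structure theorem of \cite{FH}: a Furstenberg system of $\mob$ is a factor of a system with no irrational spectrum, whose ergodic components are products of infinite-step nilsystems and Bernoulli systems. Most of the difficulty lies in that theorem. Its proof combines Tao's entropy decrement argument \cite{T1} with the Host--Kra structure theorem \cite{HK}, the Gowers uniformity of the $W$-tricked von Mangoldt function \cite{GT10,GT12,GTZ}, arithmetic progressions on nilmanifolds, and partially strongly stationary systems.

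Of these tools we keep only the entropy decrement, and we prove the version that we need. We neither use nor recover the structure theorem of \cite{FH}. Let $(x_n)$ be a stationary process arising from $\mob$, joined with a system $Y$ as in Theorem \ref{thm-A}, and let $g$ be a function on $Y$ orthogonal to the rational eigenfunctions. The proof rests on three observations.
\begin{enumerate}
\item The entropy decrement still works after conditioning on eigenfunctions with eigenvalues $e^{2\pi i\alpha/p}$, $p$ prime, when $\alpha$ is irrational. Since a signed sum of reciprocals of distinct primes is never zero, the Cauchy--Schwarz inequality then shows that $(x_n)$ has no irrational eigenvalue.
\item In an ergodic joining with no common irrational eigenvalue, the conditional expectation of $g$ given $(x_n)$ is Gowers uniform of every order. This follows by induction on the order. An upper bound sieve then shows that $g$ is orthogonal to functions of $x_p,\dots,x_{kp}$, on average over primes $p$.
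\item By zero entropy, $g$ sees $x_0$ only through its best prediction from $x_1,x_2,\dots$. By the entropy decrement and Pythagoras' theorem, this prediction is close to a function of $x_p,\dots,x_{kp}$.
\end{enumerate}
Rational eigenfunctions are handled by the estimate of \cite{MRT}, as in \cite{HTX}. Some short interval input is unavoidable, because Theorem \ref{thm-A} applies to every $\pm1$ sequence that is constant on consecutive intervals of lengths tending to infinity.

Several ideas are borrowed. Lemma \ref{lem-entropy} follows the telescoping form of Tao's argument given by Tao and Ter\"av\"ainen \cite{TT}; we claim no novelty for its dynamical setting or for the use of Pinsker's inequality (cf.\ McNamara \cite{Mc}). Excluding eigenvalues by dilation and repeated Cauchy--Schwarz goes back to Jenvey \cite{J}, and was adapted in \cite{FH}. The sieve enters as in the correlation condition of Green and Tao \cite{GT08}. Proposition \ref{prop-uniform} takes the place of \cite[Lemma 6.1]{FH} and \cite[Lemma 3.3]{HTX}. Its proof is a degree lowering argument in the spirit of Peluse \cite{P} and Frantzikinakis \cite{Fr}, and the homomorphism argument in Lemma \ref{lem-torsion} is of a kind familiar from Conze--Lesigne theory (see \cite{FW}).

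Section \ref{sec-pre} fixes notation and states the quoted results. Section \ref{sec-dis} turns the three observations into a disjointness result, from which Theorem \ref{thm-A} is deduced in Section \ref{sec-proof}.

\section{Preliminaries}\label{sec-pre}

We write $\T=\mathbb R/\Z$, $e(t)=e^{2\pi it}$ and $[N]=\{1,\dots,N\}$. The average over a finite set $A$ is $\E_{a\in A}$. A \emph{system} $(\Omega,\tau,T)$ is an invertible measure preserving map of a standard probability space. We put $Tf=f\circ T$, and $\|\cdot\|$ is the $L^2$ norm.

\subsection{Means and eigenvalues}
For bounded $\phi\colon\Z\to\mathbb C$ let
\[
\F^N_t\phi(t)=\E_{a,a'\in[N]}\phi(a'-a)
\]
be the Fej\'er mean, and let $\M_t\phi(t)$ be its limit as $N\to\infty$ along a fixed free ultrafilter. On $\Z^k$ we use the iterated mean $\M_{h\in\Z^k}=\M_{h_1}\cdots\M_{h_k}$. It is an iterated limit of the finite means $\F^{N_1}_{h_1}\cdots\F^{N_k}_{h_k}$.

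For a complex measure $\rho$ on $\T$ put $\hat\rho(t)=\int e(t\theta)\,d\rho(\theta)$. Wiener's lemma states that
\begin{equation}\label{wiener}
\lim_{N\to\infty}\F^N_t\,\hat\rho_1(t)\overline{\hat\rho_2(t)}=\sum_{\theta\in\T}\rho_1\{\theta\}\overline{\rho_2\{\theta\}}.
\end{equation}

In a system, let $\Pi_\theta$ be the orthogonal projection onto $\{f:Tf=e(\theta)f\}$. An eigenvalue $e(\theta)$ is called rational or irrational according as $\theta$ is. By the mean ergodic theorem, $\Pi_\theta f=\lim_N\E_{n\in[N]}e(-n\theta)T^nf$, so $\Pi_\theta$ preserves the $L^2$ space of every factor. The mass at $\theta$ of the spectral measure of $f$ is
\begin{equation}\label{atom}
\|\Pi_\theta f\|^2=\lim_{N\to\infty}\F^N_t\,e(-t\theta)\langle T^tf,f\rangle .
\end{equation}
Hence, by bounded convergence, \emph{if $f$ is bounded and $\Pi_\theta f=0$, then $\Pi_\theta f=0$ in almost every ergodic component.}

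\subsection{Uniform functions}
For a bounded real function $u$ on a system and $h\in\Z^k$, put
\[
\Delta_hu=\prod_{\epsilon\in\{0,1\}^k}T^{\epsilon\cdot h}u,\qquad c_u(h)=\int\Delta_hu\,d\tau .
\]
For $k=0$ we read $\Delta_hu=u$. We call $u$ \emph{uniform} if $\M_{h\in\Z^k}c_u(h)^2=0$ for all $k\ge1$. These are the averages that define the seminorms of \cite{HK}, but no result of that paper is needed.

\begin{lem}\label{lem-cube}
If $u$ is uniform, then $\sum_{h\in[-N,N]^k}c_u(h)^2=o(N^k)$ for each $k\ge1$.
\end{lem}
\begin{proof}
Assume $|u|\le1$. As a function of any one variable, $c_u^2$ has the form $\phi(t)=\langle U^tv,v\rangle$ with $U=T\times T$ and $\|v\|\le1$. Cutting $[N]$ into blocks of length $L$ gives
\[
\F^N_t\phi(t)=\|\E_{n\in[N]}U^nv\|^2\le\F^L_t\phi(t)+2L/N.
\]
Applying this in each variable, we get, for any $L_1,\dots,L_k$,
\[
\limsup_{N\to\infty}\F^{2N}_{h_1}\cdots\F^{2N}_{h_k}c_u(h)^2\le\F^{L_1}_{h_1}\cdots\F^{L_k}_{h_k}c_u(h)^2.
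\]
The right side can be made arbitrarily small, and $\F^{2N}$ gives weight at least $1/(4N)$ to each point of $[-N,N]$.
\end{proof}

\subsection{Results from number theory}
Let $\PP_m$ be the set of primes in $(2^{m-1},2^m]$. Chebyshev's estimates give $|\PP_m|\gg2^m/m$. For an integer $t\ne0$ put $\gamma(t)=\prod_{p\mid t}(1-1/p)^{-1}$. It is elementary that $\sum_{t\in[N]}\gamma(t)^A\ll_AN$ for every $A>0$.

We use the classical upper bound sieve for prime tuples \cite[Theorem 5.7]{HR} in a crude form. If $N\ge2$ and $t_1,\dots,t_d$ are distinct integers in $[-dN,dN]$, then
\begin{equation}\label{sieve}
\#\{n\in[N]:\text{all }n+t_i\text{ are prime}\}\ll_d\frac N{(\log N)^d}\prod_{i<j}\gamma(t_i-t_j)^d.
\end{equation}
The product bounds the singular series, whose factor at $p$ is at most $(1-1/p)^{-d}$, and is at most $1$ when $p$ divides no $t_i-t_j$.

The one deep result that we quote is the following.

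\begin{thm}[{Matom\"aki--Radziwi\l\l--Tao \cite[Theorems 1.3 and 1.7]{MRT}}]\label{thm-MRT}
For every $\theta\in\T$,
\[
\lim_{H\to\infty}\limsup_{N\to\infty}\E_{n\in[N]}\bigl|\E_{h\in[H]}\mob(n+h)e(h\theta)\bigr|=0.
\]
\end{thm}

By partial summation, the same holds with logarithmic averages over $n$. We need only rational $\theta$.

\section{A disjointness result}\label{sec-dis}

The goal of this section is Theorem \ref{thm-joining}. The first two subsections concern arbitrary systems, and the M\"obius function enters in the third.

\subsection{Factors with no common irrational eigenvalue}
We first show that a sum over rational frequencies can be exchanged with a mean. Given a subgroup $\Gamma$ of $\Q/\Z$, let $\mathcal A$ be the set of positive definite functions $a\colon\Z\times\Gamma\to[0,1]$ such that $\sum_\xi a(t,\xi)\le1$ for every $t$. It is compact and metrizable under pointwise convergence.

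\begin{lem}\label{lem-torsion}
For every $a\in\mathcal A$ the limits below exist, and
\[
\lim_{N\to\infty}\F^N_t\sum_{\xi\in\Gamma}a(t,\xi)^2=\sum_{\xi\in\Gamma}\lim_{N\to\infty}\F^N_t\,a(t,\xi)^2 .
\]
\end{lem}
\begin{proof}
Let $Z$ be the compact dual group of $\Gamma$, written additively, with Haar measure $dz$. Since $\Gamma$ is an increasing union of finite groups, $Z$ has a decreasing sequence of open subgroups forming a base at $0$.

For $z\in Z$, the function $t\mapsto\sum_\xi a(t,\xi)z(\xi)$ is positive definite, as one sees by summing first over a finite subgroup. So it equals $\hat\sigma_z(t)$ for a positive measure $\sigma_z$ of mass at most $1$. Put
\[
w(z,\theta)=\sigma_z\{\theta\}=\lim_{N\to\infty}\F^N_t\sum_\xi a(t,\xi)z(\xi)e(-t\theta).
\]
This function is Borel. Because $a\ge0$, it is positive definite on $Z\times\T$. The set $\{w>0\}$ has countable fibres over $Z$, so it is the union of the graphs of countably many partial Borel functions $\beta_j$ from $Z$ to $\T$ \cite[Theorem 18.10]{K}. Let $B$ be the countable set of values that some $\beta_j$ takes on a set of positive measure.

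\smallskip
\noindent\emph{Claim. For almost every $z$, all atoms of $\sigma_z$ lie in $B$.}
\smallskip

Suppose not. Then there are $\beta=\beta_i$, $\delta>0$ and a set $E$ of positive measure on which $\beta(z)\notin B$ and $w(z,\beta(z))\ge\delta$. Every level set of $\beta|_E$ is null.

Write $w(s-s')=\langle v_s,v_{s'}\rangle$ with vectors of norm at most $1$ in a Hilbert space. The vectors $v_{(z,\beta(z))}$, $z\in E$, have inner product at least $\delta$ with $v_0$, so at most $\delta^{-2}$ of them can be pairwise orthogonal. Hence $w(z'-z,\beta(z')-\beta(z))$ cannot vanish for almost all $(z,z')\in E^2$. Therefore, for some $j$, the set
\[
E'=\{(z,z')\in E^2:\beta(z')-\beta(z)=\beta_j(z'-z)\}
\]
has positive measure. By martingale convergence, there are cosets $V_1,V_2$ of an open subgroup $V$ such that $E'$ fills more than $90\%$ of $V_1\times V_2$.

Let $v\in V$. For more than $80\%$ of the pairs in $V_1\times V_2$, both $(z,z')$ and $(z+v,z'+v)$ lie in $E'$, and then $\beta(z+v)-\beta(z)=\beta(z'+v)-\beta(z')$. Fixing a suitable $z'$, we find $\chi(v)\in\T$ such that more than $80\%$ of the points $z\in V_1$ satisfy
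\begin{equation}\label{chi}
z,\,z+v\in E\quad\text{and}\quad\beta(z+v)-\beta(z)=\chi(v).
\end{equation}
Any three sets of this size meet, so $\chi(v+v')=\chi(v)+\chi(v')$. Translation is continuous in measure, so $\chi$ is continuous. As $\T$ has no small subgroups, $\chi$ vanishes on an open subgroup. Now \eqref{chi} and Fubini's theorem give a level set of $\beta|_E$ of positive measure. This contradiction proves the claim.

By Parseval's identity, $\sum_\xi a(t,\xi)^2=\int|\hat\sigma_z(t)|^2\,dz$. So \eqref{wiener}, the claim and Parseval's identity again give
\[
\lim_{N}\F^N_t\sum_\xi a(t,\xi)^2=\sum_{\theta\in B}\int w(z,\theta)^2\,dz
=\sum_\xi\sum_{\theta\in B}\Bigl|\int w(z,\theta)\overline{z(\xi)}\,dz\Bigr|^2 .
\]
The last inner sum equals $\lim_N\F^N_ta(t,\xi)^2$, by \eqref{wiener} for the measure $\int\overline{z(\xi)}\sigma_z\,dz$, whose Fourier coefficients are $a(t,\xi)$.
\end{proof}

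\begin{lem}\label{lem-exchange}
Let $(\Omega,\tau,T)$ be ergodic and let $u$ be real with $|u|\le1$. For every $k\ge0$,
\[
\M_{h\in\Z^k}\sum_{\xi\in\Q/\Z}\|\Pi_\xi\Delta_hu\|^4=\sum_{\xi\in\Q/\Z}\M_{h\in\Z^k}\|\Pi_\xi\Delta_hu\|^4 .
\]
\end{lem}
\begin{proof}
Only the group $\Gamma=\{\xi\in\Q/\Z:\Pi_\xi\neq0\}$ contributes. By ergodicity, the range of $\Pi_\xi$, $\xi\in\Gamma$, is spanned by a function $e_\xi$ of modulus one. For real $v$ with $|v|\le1$ put $a_v(t,\xi)=\|\Pi_\xi(v\,T^tv)\|^2$. Then $a_v\in\mathcal A$, by Bessel's inequality and the identity
\[
a_v(t-t',\xi-\xi')=\bigl|\langle\overline{e_\xi}\,T^tv,\overline{e_{\xi'}}\,T^{t'}v\rangle\bigr|^2.
\]

The case $k=0$ is trivial. Assume the lemma for $k$. Define a probability measure $\rho$ on $\mathcal A$ by $\int\phi\,d\rho=\M_{h\in\Z^k}\phi(a_{\Delta_hu})$ for $\phi\in C(\mathcal A)$. Since $\Delta_{(t,h)}u=\Delta_t\Delta_hu=\Delta_h\Delta_tu$, we have
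\begin{align*}
\M_{h\in\Z^k}\|\Pi_\xi\Delta_{(t,h)}u\|^4&=\int a(t,\xi)^2\,d\rho(a),\\
\M_{h\in\Z^k}\sum_\xi\|\Pi_\xi\Delta_{(t,h)}u\|^4&=\int\sum_\xi a(t,\xi)^2\,d\rho(a).
\end{align*}
The first line is the definition of $\rho$, and the second follows from it by the induction hypothesis for $\Delta_tu$. Apply $\sum_\xi\M_t$ to the first line and $\M_t$ to the second. The resulting right sides agree, by Lemma \ref{lem-torsion} and bounded convergence. This is the lemma for $k+1$.
\end{proof}

\begin{prop}\label{prop-uniform}
Let $\mathcal X$ and $\mathcal Y$ be factors of an ergodic system $(\Omega,\tau,T)$ with no common irrational eigenvalue. Let $g$ be real and $\mathcal Y$-measurable, with $|g|\le1$ and $\Pi_\xi g=0$ for all $\xi\in\Q/\Z$. Then $u=\E(g\mid\mathcal X)$ is uniform.
\end{prop}
\begin{proof}
Put $U_k=\M_{h\in\Z^k}c_u(h)$ for $k\ge1$. The ergodic theorem in the last variable gives $U_{k+1}=\M_{h\in\Z^k}c_u(h)^2$. So we must show that $U_k=0$ for all $k\ge2$.

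For real functions $f_\epsilon$, $\epsilon\in\{0,1\}^{k+1}$, bounded by $1$, let
\[
[f_\epsilon]=\M_{h\in\Z^{k+1}}\int\prod_\epsilon T^{\epsilon\cdot h}f_\epsilon\,d\tau .
\]
In a finite Fej\'er mean we may average over $h_j$ first, and $\F^N_t\langle v,T^tv'\rangle$ is a positive semidefinite form in $v,v'$. The Cauchy--Schwarz inequality therefore gives $[f_\epsilon]^2\le[f_{\epsilon'}]$, where $\epsilon'$ is $\epsilon$ with its $j$-th coordinate replaced by $0$.

Take $f_0=g$ and all other $f_\epsilon$ equal to $u$. Then $[f_\epsilon]=U_{k+1}$, because $u=\E(g\mid\mathcal X)$. Applying the inequality for $j=1,\dots,k$ puts $g$ on the face $\epsilon_{k+1}=0$ and $u$ on the opposite face. By the ergodic theorem in $h_{k+1}$ and \eqref{wiener} in $h_k$,
\begin{equation}\label{lower}
U_{k+1}^{2^k}\le\M_{h\in\Z^k}c_g(h)c_u(h)
=\M_{h\in\Z^{k-1}}\sum_{\xi\in\Q/\Z}\|\Pi_\xi\Delta_hg\|^2\|\Pi_\xi\Delta_hu\|^2 .
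\end{equation}
Only rational $\xi$ occur, since a nonzero term gives a common eigenvalue of $\mathcal X$ and $\mathcal Y$.

For $k=1$ the right side vanishes by hypothesis, so $U_2=0$. Suppose that $k\ge2$ and $U_k=0$. By \eqref{atom}, for each $\xi$,
\[
\M_{h\in\Z^{k-1}}\|\Pi_\xi\Delta_hu\|^2=\M_{h\in\Z^k}e(-h_k\xi)c_u(h)\le U_k=0,
\]
where the inequality holds because $\F^{N}_{h_1}c_u(h)\ge0$. Lemma \ref{lem-exchange} now gives $\M_{h\in\Z^{k-1}}\sum_\xi\|\Pi_\xi\Delta_hu\|^4=0$. Since $\sum_\xi\|\Pi_\xi\Delta_hg\|^4\le1$, the Cauchy--Schwarz inequality in \eqref{lower} yields $U_{k+1}=0$.
\end{proof}

\subsection{Averages along primes}

\begin{lem}\label{lem-primes}
Let $f_1,\dots,f_k$ and $\psi_p$, $p$ prime, be functions bounded by $1$ on a system $(\Omega,\tau,T)$. Suppose that either
\begin{itemize}
\item[(i)] $T\psi_p=e(\alpha/p)\psi_p$ for all $p$, where $\alpha\in\mathbb R\setminus\Q$; or
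\item[(ii)] $\psi_p=u$ for all $p$, where $u$ is uniform.
\end{itemize}
Then
\[
\lim_{m\to\infty}\E_{p\in\PP_m}\int\psi_p\prod_{j=1}^kT^{jp}f_j\,d\tau=0.
\]
\end{lem}
\begin{proof}
Put $N=2^m$ and $d=2^k$. Implied constants may depend on $k$. Let $\phi_n=\psi_n$ for $n\in\PP_m$, and $\phi_n=0$ for all other integers $n$. By Chebyshev's bound it suffices to show that
\[
A:=\frac1N\sum_n\int\phi_n\prod_{j=1}^kT^{jn}f_j\,d\tau=o\Bigl(\frac1{\log N}\Bigr).
\]
For $a\in[N]^k$ put $s(a)=\sum_ia_i$ and $\ell(a)=\sum_iia_i$. Replace $n$ by $n-s(a)$, compose with $T^{\ell(a)}$, and average over $a$. This gives
\[
A=\frac1N\sum_{n=1}^{(k+1)N}\int\E_{a\in[N]^k}\,T^{\ell(a)}\phi_{n-s(a)}\prod_{j=1}^kT^{jn+\ell(a)-js(a)}f_j\,d\tau .
\]
The factor containing $f_j$ does not depend on $a_j$. We remove these factors by one application of the Cauchy--Schwarz inequality for each $j$, which doubles $a_j$ into $a_j,a_j'$. Each value of $h=a'-a$ has probability at most $N^{-k}$. So, with $\mathcal C$ denoting complex conjugation and $|\epsilon|=\sum_j\epsilon_j$,
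\begin{equation}\label{box}
|A|^d\ll\frac1{N^{k+1}}\sum_{h\in[-N,N]^k}\sum_{n\in[N]}
\Bigl|\int\prod_{\epsilon\in\{0,1\}^k}\mathcal C^{|\epsilon|}T^{\sum_jj\epsilon_jh_j}\phi_{n-\epsilon\cdot h}\,d\tau\Bigr| .
\end{equation}
The $O(N^{k-1})$ vectors $h$ for which two of the numbers $\epsilon\cdot h$ coincide contribute $O(1/N)$. We discard them. In every remaining nonzero term, the numbers $p_\epsilon=n-\epsilon\cdot h$ are $d$ distinct primes.

In case (i), $T$ multiplies the integrand by $e(q\alpha)$, where $q=\sum_\epsilon(-1)^{|\epsilon|}/p_\epsilon$. The primes are distinct, so $q$ is a nonzero rational number. Thus $e(q\alpha)\ne1$ and the integral vanishes. Hence $|A|^d\ll1/N$.

In case (ii), the integral equals $c_u(h_1,2h_2,\dots,kh_k)$. By \eqref{sieve}, the number of contributing $n$ is $O(\mathfrak s(h)N/(\log N)^d)$, where
\[
\mathfrak s(h)=\prod_{\epsilon\ne\epsilon'}\gamma\bigl((\epsilon-\epsilon')\cdot h\bigr)^d.
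\]
Each form $(\epsilon-\epsilon')\cdot h$ takes any given value $O(N^{k-1})$ times. H\"older's inequality and the moment bound for $\gamma$ therefore give $\sum_h\mathfrak s(h)^2\ll N^k$. By \eqref{box} and the Cauchy--Schwarz inequality,
\[
|A\log N|^d\ll\Bigl(N^{-k}\sum_{h\in[-kN,kN]^k}c_u(h)^2\Bigr)^{1/2}+o(1),
\]
which tends to $0$ by Lemma \ref{lem-cube}.
\end{proof}

\subsection{Furstenberg systems of the M\"obius function}
We begin with the entropy decrement, relative to an invariant $\sigma$-algebra.

\begin{lem}\label{lem-entropy}
On a system $(\Omega,\eta,T)$, let $x_n=T^nx_0$ be a finite-valued process. For each prime $p$ let $r_p\colon\Omega\to\Z/p\Z$ satisfy $Tr_p=r_p+1$. Let $\mathcal D=T^{-1}\mathcal D$ be a $\sigma$-algebra independent of the family $(r_p)_p$, and let $k\in\N$. If $|F_p|\le1$ and $F_p$ is measurable with respect to $\mathcal D\vee\sigma(x_0,\dots,x_{kp})$, then
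\[
\liminf_{m\to\infty}\E_{p\in\PP_m}\Bigl|\int(p\one_{\{r_p=0\}}-1)F_p\,d\eta\Bigr|=0 .
\]
\end{lem}
\begin{proof}
By invariance and the Chinese remainder theorem, the $r_p$ are independent and uniformly distributed. Put
\[
W_m=(x_n)_{0\le n<(k+1)2^m},\qquad\mathcal D_m=\mathcal D\vee\sigma(r_p:p\le2^m),
\]
and let $\mathcal B_m=\mathcal D_{m-1}\vee\sigma(W_m)$ and $h_m=2^{-m}H(W_m\mid\mathcal D_{m-1})$. The word $W_{m+1}$ consists of two translates of $W_m$, and $\mathcal D_m$ is invariant. So $h_{m+1}\le2^{-m}H(W_m\mid\mathcal D_m)$. By the symmetry of mutual information,
\begin{align*}
2^m(h_m-h_{m+1})&\ge H(W_m\mid\mathcal D_{m-1})-H(W_m\mid\mathcal D_m)\\
&=H\bigl((r_p)_{p\in\PP_m}\mid\mathcal D_{m-1}\bigr)-H\bigl((r_p)_{p\in\PP_m}\mid\mathcal B_m\bigr)
\ge\sum_{p\in\PP_m}I_p,
\end{align*}
where $I_p=\log p-H(r_p\mid\mathcal B_m)\ge0$. Telescoping and Chebyshev's bound give $\sum_m\frac1m\E_{p\in\PP_m}I_p<\infty$. Hence $\liminf_m\E_{p\in\PP_m}I_p=0$.

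For $p\in\PP_m$ and $0\le a<p$, the function $T^aF_p$ is $\mathcal B_m$-measurable. Using invariance, and then the inequalities of Pinsker and Jensen,
\begin{align*}
\Bigl|\int(p\one_{\{r_p=0\}}-1)F_p\,d\eta\Bigr|
&=\Bigl|\sum_{a=0}^{p-1}\int\Bigl(\one_{\{r_p=-a\}}-\frac1p\Bigr)T^aF_p\,d\eta\Bigr|\\
&\le\int\sum_{a=0}^{p-1}\Bigl|\eta(r_p=a\mid\mathcal B_m)-\frac1p\Bigr|\,d\eta\le\sqrt{2I_p}.
\end{align*}
Averaging over $p\in\PP_m$ finishes the proof.
\end{proof}

Let $S$ be the left shift on $X=\{-1,0,1\}^\Z$, with coordinate functions $x_n$. We call $(X,\kappa,S)$ a \emph{Furstenberg system} of $\mob$ if, for some $N_i\to\infty$,
\[
\kappa=\lim_{i\to\infty}\frac1{\log N_i}\sum_{n=1}^{N_i}\frac{\delta_{S^n\mob}}n
\]
in the weak$^*$ topology. Define $D_p\colon X\to X$ by $(D_px)_j=-x_{pj}$. Part (i) of the next proposition is Tao's identity \cite{T1,TT}, and part (ii) is due to Frantzikinakis and Host \cite{FH}. We obtain both from one construction.

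\begin{prop}\label{prop-mobius}
Let $(X,\kappa,S)$ be a Furstenberg system of $\mob$.
\begin{itemize}
\item[(i)] If $\Phi$ is a function of $x_0,\dots,x_k$, then
\[
\liminf_{m\to\infty}\E_{p\in\PP_m}\Bigl|\int\Phi\circ D_p\,d\kappa-\int\Phi\,d\kappa\Bigr|=0.
\]
\item[(ii)] The system $(X,\kappa,S)$ has no irrational eigenvalue.
\end{itemize}
\end{prop}
\begin{proof}
For (i), assume $|\Phi|\le1$ and put
\[
\alpha=0,\qquad b_M(n)=1,\qquad L=\int\Phi\,d\kappa.
\]
For (ii), let $\alpha$ be irrational, let $\Phi$ be the indicator of a cylinder $\{x_1=t_1,\dots,x_k=t_k\}$, and put
\[
b_M(n)=\E_{l\in[M]}e(-l\alpha)\Phi(S^{n+l}\mob),\qquad L=\|\Pi_\alpha\Phi\|^2.
\]
In both cases $|b_M|\le1$ and $|b_M(n+1)-e(\alpha)b_M(n)|\le2/M$. Moreover,
\begin{equation}\label{L}
\lim_{M\to\infty}\lim_{i\to\infty}\frac1{\log N_i}\sum_{n=1}^{N_i}\frac{\Phi(S^n\mob)\overline{b_M(n)}}n=L .
\end{equation}

Stretch $b_M$ by setting $b_{M,p}(pn+a)=e(a\alpha/p)b_M(n)$ for $0\le a<p$. Then
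\begin{equation}\label{almost}
|b_{M,p}(n+1)-e(\alpha/p)b_{M,p}(n)|\le2/M\quad\text{for all }n.
\end{equation}
Let $\mathbb D$ be the closed unit disc. On the compact space $\Omega=X\times\prod_p(\Z/p\Z\times\mathbb D)$ consider the homeomorphism
\[
T\bigl(x,(r_p,\psi_p)_p\bigr)=\bigl(Sx,(r_p+1,e(\alpha/p)\psi_p)_p\bigr)
\]
and the points $\omega_{M,n}=\bigl(S^n\mob,(n\bmod p,\,b_{M,p}(n))_p\bigr)$. Let $\eta_M$ be a weak$^*$ limit point of $\frac1{\log N_i}\sum_{n\le N_i}\frac1n\delta_{\omega_{M,n}}$, and let $\eta$ be a limit point of $\eta_M$ as $M\to\infty$. The measure $\eta$ projects to $\kappa$, and it is $T$-invariant by \eqref{almost}.

The invariant $\sigma$-algebra $\mathcal D$ generated by the coordinates $\psi_p$ is independent of $(r_p)_p$. Indeed, $T$ multiplies a monomial in the $\psi_p,\overline{\psi_p}$ by $e(q\alpha)$ with $q\in\Q$. It multiplies a nontrivial character of $\prod_p\Z/p\Z$ by $e(q')$ with $q'\in\Q\setminus\Z$. As $\alpha$ is zero or irrational, $e(q\alpha+q')\ne1$, so the product of the two functions has integral zero. Independence follows from the Stone--Weierstrass theorem.

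Put $F_p=(\Phi\circ D_p)\overline{\psi_p}$. Since $\mob(pn)=-\mob(n)$ when $p\nmid n$, we have
\[
F_p(\omega_{M,pn})=\Phi(S^n\mob)\overline{b_M(n)}
\]
unless $p$ divides one of $n,\dots,n+k$. Replacing the range $n\le N_i/p$ by $n\le N_i$ does not affect a logarithmic limit. So \eqref{L} gives
\[
\int p\one_{\{r_p=0\}}F_p\,d\eta=L+O_k(1/p).
\]
By Lemma \ref{lem-entropy},
\[
\liminf_{m\to\infty}\E_{p\in\PP_m}\Bigl|\int F_p\,d\eta-L\Bigr|=0.
\]
In the first case this is (i). In the second case $F_p=\overline{\psi_p}\prod_{j=1}^kT^{jp}\one_{\{x_0=-t_j\}}$, so Lemma \ref{lem-primes}(i), applied with $-\alpha$, forces $L=0$. The shifts of the cylinder functions $\Phi$ span a dense subspace of $L^2(\kappa)$. Hence $\Pi_\alpha=0$, which is (ii).
\end{proof}

\begin{thm}\label{thm-joining}
Let $\tau$ be a joining of a Furstenberg system $(X,\kappa,S)$ of $\mob$ with a system $(Y,\nu,R)$ of zero entropy and almost countable spectrum. Let $g$ be a bounded real function on $Y$ with $\Pi_\xi g=0$ for all $\xi\in\Q/\Z$. Then
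\[
\int x_0\,g(y)\,d\tau(x,y)=0.
\]
\end{thm}
\begin{proof}
Assume $|g|\le1$. Write $T=S\times R$ and $x_{>0}=(x_1,x_2,\dots)$, and put $G=\E(x_0\mid x_{>0})$.

\smallskip
\noindent\emph{Step 1. We have $\int x_0g\,d\tau=\int Gg\,d\tau$.}
Let $A\subset Y$ be measurable. The process $y_n=\one_A\circ R^n$ has zero entropy, and the entropy of $(x_n)$ is at most that of $(x_n,y_n)$. Thus
\begin{align*}
H(x_0\mid x_{>0})&\le H(x_0,y_0\mid x_{>0},y_{>0})\\
&=H(x_0\mid x_{>0},y_{\ge0})\le H(x_0\mid x_{>0},y_0).
\end{align*}
So $x_0$ and $y_0$ are conditionally independent given $x_{>0}$, and $\int(x_0-G)\one_A\,d\tau=0$. Now approximate $g$ by simple functions.

\smallskip
\noindent\emph{Step 2. For every function $\Psi$ of $x_1,\dots,x_k$,}
\begin{equation}\label{step2}
\lim_{m\to\infty}\E_{p\in\PP_m}\int(\Psi\circ D_p)\,g\,d\tau=0 .
\end{equation}
Let $\tau=\int\tau_\omega\,d\omega$ be the ergodic decomposition. The marginals $\kappa_\omega$ and $\nu_\omega$ of $\tau_\omega$ give the ergodic decompositions of $\kappa$ and $\nu$. Choose a countable set $C$ containing the eigenvalues of almost every $\nu_\omega$.

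By Proposition \ref{prop-mobius}(ii) and the remark after \eqref{atom}, applied to the countably many cylinder indicators, almost every $\kappa_\omega$ has no irrational eigenvalue in $C$. By the same remark, for almost every $\omega$ we have $\Pi_\xi g=0$ in $L^2(\tau_\omega)$ for all rational $\xi$. Proposition \ref{prop-uniform} shows that $u_\omega=\E_{\tau_\omega}(g\mid x)$ is uniform for almost every $\omega$.

The function $\Psi\circ D_p$ is a finite linear combination of products $\prod_{j=1}^kT^{jp}\one_{\{x_0=-t_j\}}$, with coefficients independent of $p$. When integrating it against $g$ with respect to $\tau_\omega$, we may replace $g$ by $u_\omega$. So Lemma \ref{lem-primes}(ii) gives \eqref{step2} for almost every $\tau_\omega$, and bounded convergence gives it for $\tau$.

\smallskip
\noindent\emph{Step 3. We have $\int Gg\,d\tau=0$.}
Take $\Psi=\E(x_0\mid x_1,\dots,x_k)$ and put $\Psi_p=-\Psi\circ D_p$. Both are functions of $x_{>0}$, so Pythagoras' theorem gives
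\[
\|G-\Psi_p\|^2-\|G-\Psi\|^2=\|x_0-\Psi_p\|^2-\|x_0-\Psi\|^2 .
\]
Since $(x_0-\Psi)^2\circ D_p=(x_0-\Psi_p)^2$, Proposition \ref{prop-mobius}(i) applies to the right side. It yields
\[
\liminf_{m\to\infty}\E_{p\in\PP_m}\|G-\Psi_p\|^2\le\|G-\Psi\|^2 .
\]
Together with \eqref{step2} and the Cauchy--Schwarz inequality, this gives $|\int Gg\,d\tau|\le\|G-\Psi\|$. The right side tends to $0$ as $k\to\infty$, by martingale convergence. Steps 1 and 3 prove the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm-A}}\label{sec-proof}

We prove the sharper statement for a single orbit, which is \cite[Proposition 4.1]{HTX}.

\begin{prop}\label{prop-orbit}
Let $(Y,R)$ be a TDS, $y\in Y$ and $N_i\to\infty$. Suppose that $\frac1{\log N_i}\sum_{n\le N_i}\frac1n\delta_{R^ny}$ converges to a measure $\nu$ of zero entropy and almost countable spectrum. Then for all $f\in C(Y)$,
\[
\lim_{i\to\infty}\frac1{\log N_i}\sum_{n=1}^{N_i}\frac{f(R^ny)\mob(n)}n=0.
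\]
\end{prop}
\begin{proof}
We may assume that $f$ is real. Every limit point of these averages equals $\int x_0f\,d\tau$, where $\tau$ is a weak$^*$ limit point of
\[
\frac1{\log N_i}\sum_{n=1}^{N_i}\frac{\delta_{(S^n\mob,R^ny)}}n.
\]
Such a $\tau$ is a joining of a Furstenberg system $(X,\kappa,S)$ of $\mob$ with $(Y,\nu,R)$.

Let $f_q$ be the conditional expectation of $f$ on the $R^{q!}$-invariant sets. It is a finite sum of eigenfunctions with rational eigenvalues. The bounded martingale $(f_q)$ converges in $L^2(\nu)$ to a bounded function $f_\infty$, and $g=f-f_\infty$ is orthogonal to every eigenfunction with a rational eigenvalue. By Theorem \ref{thm-joining}, $\int x_0g\,d\tau=0$.

For rational $\xi$, Theorem \ref{thm-MRT} shows that $\E_{h\in[H]}e(-h\xi)x_h\to0$ in $L^1(\kappa)$ as $H\to\infty$. So $\Pi_\xi x_0=0$ in $L^2(\tau)$. Hence $x_0$ is orthogonal to each $f_q$, and therefore to $f_\infty$. We conclude that $\int x_0f\,d\tau=0$.
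\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
Fix $f\in C(Y)$ and $y\in Y$. Every sequence $N_i\to\infty$ has a subsequence along which the logarithmic empirical measures of $y$ converge to an invariant probability measure $\nu$. This measure has almost countable spectrum by hypothesis, and zero entropy by the variational principle. By Proposition \ref{prop-orbit}, the averages in \eqref{log-Sarnak} tend to $0$ along that subsequence. Hence they tend to $0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADKL} J. Aaronson, A. I. Danilenko, J. Ku\l aga-Przymus and M. Lema\'nczyk, \emph{Unveiling universality, enclosedness, and orthogonality in dynamics}, with an appendix by T. Austin, arXiv:2604.21392.

\bibitem{Fr} N. Frantzikinakis, \emph{Joint ergodicity of sequences}, Adv. Math. 417 (2023), 108918.

\bibitem{FH} N. Frantzikinakis and B. Host, \emph{The logarithmic Sarnak conjecture for ergodic weights}, Ann. of Math. 187 (2018), 869--931.

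\bibitem{FW} H. Furstenberg and B. Weiss, \emph{A mean ergodic theorem for $\frac1N\sum_{n=1}^Nf(T^nx)g(T^{n^2}x)$}, in Convergence in Ergodic Theory and Probability, de Gruyter, 1996, 193--227.

\bibitem{GT08} B. Green and T. Tao, \emph{The primes contain arbitrarily long arithmetic progressions}, Ann. of Math. 167 (2008), 481--547.

\bibitem{GT10} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. 171 (2010), 1753--1850.

\bibitem{GT12} B. Green and T. Tao, \emph{The M\"obius function is strongly orthogonal to nilsequences}, Ann. of Math. 175 (2012), 541--566.

\bibitem{GTZ} B. Green, T. Tao and T. Ziegler, \emph{An inverse theorem for the Gowers $U^{s+1}[N]$-norm}, Ann. of Math. 176 (2012), 1231--1372.

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{HK} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. 161 (2005), 397--488.

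\bibitem{HTX} W. Huang, M. Tan and L. Xu, \emph{Almost countable spectrum and logarithmic Sarnak conjecture}, arXiv preprint, November 2025.

\bibitem{J} E. Jenvey, \emph{Strong stationarity and de Finetti's theorem}, J. Anal. Math. 73 (1997), 1--18.

\bibitem{K} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{MRT} K. Matom\"aki, M. Radziwi\l\l\ and T. Tao, \emph{An averaged form of Chowla's conjecture}, Algebra Number Theory 9 (2015), 2167--2196.

\bibitem{Mc} R. McNamara, \emph{Sarnak's conjecture for sequences of almost quadratic word growth}, Ergodic Theory Dynam. Systems 41 (2021); arXiv:1901.06460.

\bibitem{P} S. Peluse, \emph{On the polynomial Szemer\'edi theorem in finite fields}, Duke Math. J. 168 (2019), 749--774.

\bibitem{Sar} P. Sarnak, \emph{Three lectures on the M\"obius function, randomness and dynamics}, lecture notes, Institute for Advanced Study.

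\bibitem{T1} T. Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi 4 (2016), e8.

\bibitem{T2} T. Tao, \emph{Equivalence of the logarithmically averaged Chowla and Sarnak conjectures}, in Number Theory: Diophantine Problems, Uniform Distribution and Applications, Springer, 2017, 391--421.

\bibitem{TT} T. Tao and J. Ter\"av\"ainen, \emph{The structure of logarithmically averaged correlations of multiplicative functions, with applications to the Chowla and Elliott conjectures}, Duke Math. J. 168 (2019), 1977--2027.

\end{thebibliography}

\end{document}
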